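\documentclass[twocolumn,pra,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact short- and long-wavelength dynamics of a Bose gas after a deep
interaction quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an ideal Bose condensate whose scattering length is changed
suddenly, and derive relations for its dynamics that hold to all orders in the
density. They apply at unitarity and at times of the order of the Fermi time,
where previous theory relies on variational or truncated equations.
At large momentum, we obtain the amplitude, phase and damping of the coherent
oscillations of the momentum distribution. The oscillations measure the pair
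order parameter and obey a bound set by Tan's contact. At unitarity they decay
at the rate $32\pi\hbar n/mk$.
At small momentum, we derive a sum rule that fixes the $k^2$ term of the
structure factor through the two- and three-body contacts. At unitarity only the
three-body contact remains. It follows that the early-time dynamics is not that
of Bogoliubov phonons, whether their mean-field energy is replaced by the Fermi
energy or by any function of time. The growth of the low-momentum occupations is
instead bounded from below by the density derivative of the condensate amplitude.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Near a Feshbach resonance~\cite{Chin}, the scattering length $a$ of a Bose gas
can be changed faster than the gas responds. For weak interactions, such a quench
launches Bogoliubov quasiparticles, whose spectrum can be read from the
density correlations~\cite{Hung,Natu}. A quench to unitarity, $1/a=0$, leaves no
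small coupling, but there is a window of time in which correlations develop and
losses are still weak~\cite{Makotyn,Fletcher,Eigen}. In this window, Eigen
\emph{et al.}~\cite{Eigen} found that the occupation $N_{\vk}(t)$ grows on a time
$\tau_{gr}\propto k^{-1}$ at small momenta and $\tau_{gr}\propto k^{-2}$ at large
momenta, with prefactors set by the density $n$.

Mu\~noz de las Heras, Parish and Marchetti~\cite{MPM} reproduced both laws
numerically with the Nozi\`eres--Saint James (NSJ) Ansatz~\cite{NSJ,Sykes,Corson},
which excites atoms in pairs. They concluded that three-body correlations can be
neglected at very early times, and that the excitations are Bogoliubov modes
with the Fermi energy in place of the mean-field energy. They also found large,
persistent oscillations of $N_{\vk}(t)$ that are barely visible in the
experiment, and left their damping as an open problem.

Later work has followed two routes. The first solves few-body problems, and is
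controlled at leading order in the density. It gives the short-time growth of the
contacts~\cite{Colussi18,Qi} and the two-body scaling function of
$N_{\vk}(t)$~\cite{Sharell}. The second refines the many-body approximation, by
using a momentum-dependent coupling~\cite{Gao} or by adding triplet
correlations~\cite{Colussi20,Musolino,Kraats}. These calculations find a
prethermal stage with a Bogoliubov dispersion and predict condensates of pairs
and triples, but their error at the Fermi time is not controlled. Damping has been
treated with a phenomenological rate~\cite{Rancon,Sharell} or at weak
coupling~\cite{Regemortel}.

Here we determine the behaviour at both ends of the spectrum without truncating
the many-body dynamics. At large $k$, we show that the oscillations are the
interference between pairs emitted at the instant of the quench and pairs bound
to the pair condensate at the time of measurement. This yields a closed formula,
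Eq.~\eqref{eq:main}. It builds on the ballistic two-body wave of Corson and
Bohn~\cite{Ballistic} and on Nishida's self-energy of a fast atom~\cite{Nishida}.
The new step is that the interference factorizes in the interacting gas.

At small $k$, we derive a sum rule for the structure factor,
Eq.~\eqref{eq:sumrule}, and a lower bound on $N_{\vk}$, Eq.~\eqref{eq:ward}.
The sum rule shows that the two conclusions of Ref.~\cite{MPM} are incompatible:
at unitarity, the restoring force on long density waves comes entirely from
three-body correlations.

In Sec.~\ref{sec:model} we introduce the model and state our assumptions.
Section~\ref{sec:results} treats the oscillations (Sec.~\ref{sec:osc}), the
structure factor (Sec.~\ref{sec:sum}) and the growth of the momentum distribution
(Sec.~\ref{sec:growth}). We conclude in Sec.~\ref{sec:conc}. The appendices
contain the two-body solution, the estimates of the corrections and the stress
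operator.

\section{Model}
\label{sec:model}

We set $\hbar=m=1$ and consider bosons in a periodic box of volume $V$. For $t>0$
they evolve with
\begin{equation}
 H=\sum_j\frac{\vp_j^2}{2}+\sum_{i<j}W(r_{ij}),\qquad
 W(r)=\frac{v(r/r_0)}{r_0^2},
 \label{eq:H}
\end{equation}
where $v$ is smooth and of short range. The range $r_0$ is the smallest length in
the problem, so that the interaction is characterized by $a$ and by the Efimov
wave number $\kappa_*$~\cite{BH}. The initial state is the ideal condensate
$|\alpha\rangle$, defined by $a_{\vk}|\alpha\rangle=\delta_{\vk,0}\,
\alpha|\alpha\rangle$, with $\alpha=\sqrt N$ and $N=nV$. In the thermodynamic
limit, this coherent state and the state of fixed particle number give the same
momentum distribution and structure factor at $\vk\neq0$.

At wavelengths much longer than $r_0$, one can replace $W$ by a contact coupling
$U_\Lambda$ with cutoff $\Lambda$. The pair field $d=U_\Lambda\psi\psi$ remains
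finite as $\Lambda\to\infty$. It defines the pair order parameter and Tan's
contact~\cite{Tan,BKP},
\begin{equation}
 \Delta(t)=\langle d\rangle,\qquad C_2(t)=\langle d^\dagger d\rangle .
\end{equation}
The Cauchy--Schwarz inequality gives $|\Delta|^2\le C_2$. The ratio
$|\Delta|^2/C_2$ is the fraction of close pairs that are Bose condensed. The two-
and three-body contact densities are also derivatives of the
Hamiltonian~\cite{BKP,WC},
\begin{equation}
 \Big\langle\frac{\partial H}{\partial a^{-1}}\Big\rangle=-\frac{VC_2}{8\pi},
 \qquad
 \Big\langle\kappa_*\frac{\partial H}{\partial\kappa_*}\Big\rangle=-2VC_3 .
 \label{eq:contacts}
\end{equation}

\subsection{Equations of motion}
\label{sec:eom}

We need two known limits, one as input and one for comparison. To first order in
$n$, the pair amplitude $x_{\vk}=\langle a_{\vk}a_{-\vk}\rangle$ obeys
\begin{equation}
 i\dot x_{\vk}=k^2x_{\vk}+\Delta ,
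 \label{eq:two}
\end{equation}
and $N_{\vk}=|x_{\vk}|^2$ at leading order. At large $k$ the solution is
(App.~\ref{app:two})
\begin{align}
 x_{\vk}&=-\frac{\Delta(t)}{k^2}+b_k\,e^{-ik^2t}+O(k^{-4}),\label{eq:split}\\
 b_k&=\frac{4\pi n}{k^2(a^{-1}+ik)} .\label{eq:b}
\end{align}
The first term follows the pair field adiabatically. The second is the ballistic
wave emitted at $t=0$~\cite{Ballistic}.

In the NSJ approximation, $N_{\vk}=|g_{\vk}|^2/(1-|g_{\vk}|^2)$, and the equation
for $g_{\vk}$ in Ref.~\cite{MPM} can be written as
\begin{equation}
 i\dot g_{\vk}=(k^2+4U_\Lambda n)\,g_{\vk}+\Delta+\Delta^*g_{\vk}^2 .
 \label{eq:nsj}
\end{equation}
For $\Lambda\to\infty$ one has $U_\Lambda\to0$ and $C_2=|\Delta|^2$, and no
three-body parameter appears.

\subsection{System parameters and assumptions}
\label{sec:param}

The density scales are $k_n=(6\pi^2n)^{1/3}$, $\epsilon_n=k_n^2/2$ and
$t_n=1/\epsilon_n$. At unitarity, few-body calculations are expansions in
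$nt^{3/2}\propto(t/t_n)^{3/2}$. Our general relations do not require this
parameter, or $k_na$, to be small.

As in Ref.~\cite{MPM}, the dynamics is lossless. We make two further assumptions,
both standard for sum rules and operator product expansions.

(i) At a finite time after the quench, connected correlation functions decay with
distance. They are integrable along straight lines at large separation, and their
Fourier transforms are continuous at $\vk=0$ in the thermodynamic limit.

(ii) The zero-range theory needs no parameter beyond $a$ and
$\kappa_*$~\cite{BH}. The fields $\psi$ and $d$ and the trimer field $T$ have
scaling dimensions with real parts $3/2$, $2$ and $5/2$. Operators that remove
four or more atoms have larger dimensions.

The small-momentum relations are exact finite-volume statements, followed by a
limit that uses (i). The large-momentum law is an operator product expansion and
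uses both (i) and (ii). We do not prove these two assumptions.

\section{Results}
\label{sec:results}

\subsection{Coherent oscillations of the momentum distribution}
\label{sec:osc}

Let $k$ be much larger than $k_n$, $1/|a|$ and $t^{-1/2}$, with $kr_0\ll1$. We
write $N^{osc}_{\vk}$ for the part of $N_{\vk}(t)$ that carries the fast phase
$e^{\mp ik^2t}$. Our first result is
\begin{equation}
 N^{osc}_{\vk}=-\frac{8\pi n}{k^4}\re\frac{[\Delta^*(t)+O(k^{-2})]\,
 e^{-i(k^2+2n\sigma_k)t}}{a^{-1}+ik},
 \label{eq:main}
\end{equation}
where
\begin{equation}
 \sigma_k=\frac{8\pi}{a^{-1}+ik/2}.
 \label{eq:sigma}
\end{equation}
Here $\Delta(t)$ is the exact many-body order parameter and $n$ is the total
density. The error is stated at fixed $n$, $a$ and $t$, up to logarithms of $k$.

To derive Eq.~\eqref{eq:main}, we describe freely propagating atoms with momenta
near $\pm\vk$ by envelope fields $h_\pm$, and treat the rest of the gas exactly.
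A process that creates or removes such atoms lasts a time $k^{-2}$ and occupies a
volume $k^{-3}$. It is therefore represented by local operators whose coefficients
do not depend on the state~\cite{BP,Nishida}. Three ingredients are needed, and the
leading coefficient of each is fixed by the two-body problem. The omitted
operators are estimated in App.~\ref{app:corr}.

\emph{Emission.} At $t=0$, fast pairs are created by the operator
$h_+^\dagger h_-^\dagger\psi\psi$, whose coefficient is $b_k/n$ by
Eq.~\eqref{eq:split}. Since $\psi\psi|\alpha\rangle=n|\alpha\rangle$,
\begin{equation}
 h_-(\vy)h_+(\vx)|\Psi(0^+)\rangle=b_k\,\delta(\vx-\vy)\,|\alpha\rangle .
 \label{eq:emit}
\end{equation}
The emission thus leaves the rest of the gas in the state that it would have had
without it. This property of the coherent state is the origin of the
factorization.

\emph{Propagation.} To leading order a fast atom couples to the density
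$\rho=\psi^\dagger\psi$,
\begin{equation}
 i(\partial_t\pm\vk\cdot\nabla)h_\pm=\sigma_k\,\rho\,h_\pm .
 \label{eq:prop}
\end{equation}
The coefficient~\eqref{eq:sigma} is the two-body $T$ matrix at relative momentum
$k/2$, times $2$ for exchange~\cite{Nishida}. Its imaginary part describes
scattering out of the mode.

\emph{Measurement.} An atom found with momentum $\vk$ is either propagating
freely or belongs to a close pair. In the second case, removing it annihilates the
pair and releases its partner with momentum close to $-\vk$. The amplitude for
this is the first term of Eq.~\eqref{eq:split}. With $\epsilon_k=k^2/2$, we have
\begin{equation}
 a_{\vk}(t)=\int\!\frac{d^3x}{\sqrt V}\Big[e^{-i\epsilon_kt}h_+
 -\frac{e^{i\epsilon_kt}}{k^2}\,h_-^\dagger d\Big].
 \label{eq:vertex}
\end{equation}

We now insert Eq.~\eqref{eq:vertex} into $\langle a^\dagger_{\vk}a_{\vk}\rangle$.
The two diagonal terms have no fast phase. One is the population of propagating
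atoms, and the other gives $C_2/k^4$ through the commutator of $h_-$ and
$h_-^\dagger$. The cross terms are
\begin{equation*}
 N^{osc}_{\vk}=-\frac{e^{-ik^2t}}{k^2V}\int\! d^3x\,d^3y\,
 \langle d^\dagger(\vy)h_-(\vy)h_+(\vx)\rangle+\text{c.c.}
\end{equation*}
In this average the fast pair is present in the ket and absent from the bra. Only
histories in which neither atom is scattered out of its mode contribute.
Integrating Eq.~\eqref{eq:prop} along the two straight paths, with the initial
condition~\eqref{eq:emit}, and using translation invariance, we find
\begin{align}
 N^{osc}_{\vk}&=-\frac{b_k}{k^2}\,e^{-ik^2t}
 \big\langle d^\dagger(-\vk t,t)\,\mathcal U\big\rangle+\text{c.c.},
 \label{eq:wilson}\\
 \mathcal U&=\mathcal T\exp\Big\{-i\sigma_k\!\int_0^t\! ds\,
 [\rho(\vk s,s)+\rho(-\vk s,s)]\Big\}.\nonumber
\end{align}
Here $\mathcal T$ denotes time ordering, and $d$ and $\rho$ evolve with the full
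Hamiltonian from the state $|\alpha\rangle$.

Finally, we write $\rho=n+\delta\rho$. The mean density is conserved and
contributes the factor $e^{-2in\sigma_kt}$. The fluctuations enter through
connected correlations, of some range $\ell$ that is independent of $k$. A fast
atom crosses this range in a time $\ell/k$, and $\sigma_k=O(k^{-1})$. The
correlation of $d^\dagger$ with $\delta\rho$ is therefore $O(k^{-2})$, and the
other terms are no larger (App.~\ref{app:corr}). Hence
\begin{equation}
 \langle d^\dagger\mathcal U\rangle=e^{-2in\sigma_kt}\,[\Delta^*(t)+O(k^{-2})],
 \label{eq:factor}
\end{equation}
which gives Eq.~\eqref{eq:main}.

Since $b_k$ and $\sigma_k$ are exact in $ka$, the result can be tested on a dilute
gas with $\sqrt{na}\ll k\ll1/a$. The slowly varying part of the pair field is then
$\Delta=\mu e^{-2i\mu t}$ with $\mu=4\pi an$, and
$2n\sigma_k\simeq4\mu-8\pi ia^2nk$. Equation~\eqref{eq:main} becomes
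\begin{equation*}
 N^{osc}_{\vk}\simeq-\frac{2\mu^2}{k^4}\,e^{-8\pi a^2nkt}\cos[(k^2+2\mu)t].
\end{equation*}
The amplitude and frequency agree with the Bogoliubov result
$N_{\vk}=(\mu/E_k)^2\sin^2E_kt$, where $E_k^2=\epsilon_k(\epsilon_k+2\mu)$. The
damping is Beliaev's large-momentum rate~\cite{Beliaev}. This test involves
effects beyond the two-body input, namely the phase of $\Delta$ and the exchange
factor in $\sigma_k$.

At unitarity, Eq.~\eqref{eq:main} reads
\begin{equation}
 N^{osc}_{\vk}\simeq\frac{8\pi n|\Delta(t)|}{k^5}\,e^{-\Gamma_kt}
 \sin[k^2t+\arg\Delta(t)],
 \label{eq:unit}
\end{equation}
with
\begin{equation}
 \Gamma_k=\frac{32\pi n}{k}=\frac{32}{3\pi}\,\frac{k_n}{k}\,\epsilon_n .
 \label{eq:gamma}
\end{equation}
This has three consequences.

First, the oscillations are damped without any atom loss. The logarithmic
decrement per cycle is $2\pi\Gamma_k/k^2=(32/3)(k_n/k)^3$, which reaches unity at
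$k\simeq2.2\,k_n$. The expansion is only indicative at such momenta
(App.~\ref{app:corr}). It does, however, identify a mechanism of the right size to
explain why oscillations are hardly seen at $k\sim k_n$~\cite{Eigen}.

Second, let $A_k$ be the amplitude of the oscillation. Its visibility on top of
the Tan tail obeys
\begin{equation}
 \frac{A_k}{C_2/k^4}\le\frac{8\pi n}{k\sqrt{C_2}}\,e^{-\Gamma_kt}
 \label{eq:vis}
\end{equation}
to the same accuracy. Equation~\eqref{eq:nsj} gives Eq.~\eqref{eq:main} with
$\sigma_k$ replaced by $2U_\Lambda\to0$ and with $|\Delta|^2=C_2$. The NSJ
approximation therefore saturates the bound with the damping removed. It gives the
largest oscillations compatible with its contact.

Third, the condensed fraction of close pairs can be obtained from the momentum
distribution alone,
\begin{equation}
 \frac{|\Delta|^2}{C_2}\simeq\frac{k^{10}A_k^2\,e^{2\Gamma_kt}}{64\pi^2n^2C_2},
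\end{equation}
and the phase of the oscillation gives $\arg\Delta$. This offers a direct test of
the pair condensation predicted in Ref.~\cite{Musolino}, provided that the field
ramps are fast on the scale $k^{-2}$.

\subsection{Sum rule for the structure factor}
\label{sec:sum}

We now turn to long wavelengths and keep $r_0$ finite. Let
$\rho_{\vk}=\sum_je^{-i\vk\cdot\vr_j}$, and define the structure factor
$S(k,t)=\langle\rho^\dagger_{\vk}(t)\rho_{\vk}(t)\rangle/N$ for $\vk\ne0$. Our
second result is
\begin{equation}
 S(k,t)=1-2k^2\!\int_0^t\!ds\,(t-s)\,\frac{\partial P(s)}{\partial n}+O'(k^2),
 \label{eq:sumrule}
\end{equation}
where $O'(k^2)$ denotes terms that vanish faster than $k^2$, and $P(s)$ is the
instantaneous pressure. The derivative is taken with respect to the initial
density at fixed time. Up to corrections that vanish with the range,
\begin{equation}
 P(t)=\frac{C_2(t)}{24\pi a}+\frac23\,C_3(t).
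 \label{eq:P}
\end{equation}

Conservation of particle number and momentum gives
$\ddot\rho_{\vk}=-k^2\Pi_{\vk}$, where $\Pi_{\vk}$ is the longitudinal stress
(App.~\ref{app:stress}). The initial data follow because the interaction commutes
with $\rho_{\vk}$ and the kinetic energy annihilates $|\alpha\rangle$:
\begin{equation*}
 \rho_{\vk}|\alpha\rangle=\sqrt N\,a^\dagger_{-\vk}|\alpha\rangle,\qquad
 \dot\rho_{\vk}(0)|\alpha\rangle=i\epsilon_k\rho_{\vk}|\alpha\rangle .
\end{equation*}
Integrating twice in time, we obtain
\begin{align*}
 \frac{\rho_{\vk}(t)}{\sqrt N}|\alpha\rangle
 &=(1+i\epsilon_kt)\,a^\dagger_{-\vk}|\alpha\rangle-k^2|Y_{\vk}\rangle,\\
 |Y_{\vk}\rangle&=\frac1{\sqrt N}\int_0^t\!ds\,(t-s)\,\Pi_{\vk}(s)|\alpha\rangle .
\end{align*}
The squared norm of this vector is
\begin{multline}
 S=1+\epsilon_k^2t^2+k^4\langle Y_{\vk}|Y_{\vk}\rangle\\
 -2k^2\re\big[(1-i\epsilon_kt)\langle\alpha|a_{-\vk}|Y_{\vk}\rangle\big],
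 \label{eq:Sexact}
\end{multline}
which is exact for every $\vk\ne0$ and every volume.

By assumption (i), $\langle Y_{\vk}|Y_{\vk}\rangle$ stays bounded as $k\to0$, so
only the last term contributes at order $k^2$. It contains the correlator
$\langle\rho^\dagger_{\vk}(0)\Pi_{\vk}(s)\rangle/N$, which tends to
$\langle(\hat N-N)\Pi_0(s)\rangle/N$. In the state $|\alpha\rangle$ the particle
number $\hat N$ has Poisson statistics. Any operator $O$ that conserves it
therefore satisfies
\begin{equation}
 \langle(\hat N-N)\,O\rangle=N\,\partial_N\langle O\rangle .
\end{equation}
Since $\langle\Pi_0\rangle=VP$, the correlator tends to $\partial P/\partial n$.
This establishes Eq.~\eqref{eq:sumrule}.

To obtain Eq.~\eqref{eq:P}, we use the trace of the stress,
\begin{equation}
 3VP=2\langle H\rangle+\langle r_0\,\partial_{r_0}H\rangle .
 \label{eq:trace}
\end{equation}
The energy is conserved and equals its initial value,
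$\langle H\rangle/V=\frac12n^2\!\int\! d^3r\,W=O(n^2r_0)$. It vanishes with the
range. At fixed shape $v$ one has $a\propto r_0$ and $\kappa_*\propto1/r_0$. By
Eq.~\eqref{eq:contacts}, the last term of Eq.~\eqref{eq:trace} is then
$V[C_2/(8\pi a)+2C_3]$, and Eq.~\eqref{eq:P} follows. This step is the usual
pressure relation~\cite{Tan,BKP} applied to a state of zero energy. Note that $C_3$
includes any deeply bound trimers that have formed.

At unitarity, the two-body contact drops out:
\begin{equation}
 \lim_{k\to0}\frac{1-S(k,t)}{k^2}=\frac43\,\frac{\partial}{\partial n}
 \int_0^t\!ds\,(t-s)\,C_3(s).
 \label{eq:SC3}
\end{equation}
Thus $C_3(t)$ can be measured from long-wavelength density fluctuations.
Conversely, a theory with no three-body contact must have no $k^2$ term at any
time, however strong its pair correlations are.

Equation~\eqref{eq:SC3} predicts a cancellation at first order in $n$, where $C_3$
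does not contribute. We verify it explicitly in App.~\ref{app:two}. If the
zero-range limit is taken first, what remains at that order is
\begin{equation}
 S(k,t)=1+\frac{4\pi}{3}\,n\,(kt)^3+O(k^4).
 \label{eq:k3}
\end{equation}

\subsection{Growth of the momentum distribution in the unitary regime}
\label{sec:growth}

We can now examine the two growth laws of Refs.~\cite{Eigen,MPM}. For $k\gg k_n$,
the two-body solution holds for $t\ll t_n$, and Eq.~\eqref{eq:main} holds for
$t\gg k^{-2}$. These ranges overlap. For $k^2t\gtrsim1$ they can be combined into
\begin{multline}
 N_{\vk}(t)\simeq\Big|\int_0^t\!ds\,\Delta(s)\,
 e^{-i(k^2+2n\sigma_k)(t-s)}\Big|^2\\+\frac{C_2(t)-|\Delta(t)|^2}{k^4}.
 \label{eq:uniform}
\end{multline}
Indeed, for $k^2t\gg1$ the endpoints $s=t$ and $s=0$ of the integral give the two
terms of Eq.~\eqref{eq:split}, the second with its damping factor. The
nonoscillating part of Eq.~\eqref{eq:uniform} is accurate to leading order only.
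It omits the $C_3/k^5$ tail~\cite{BKP} and atoms released by recombination into
deep trimers.

For $k^2t\sim1$, Eq.~\eqref{eq:uniform} reduces to the two-body scaling
form~\cite{Sharell}
\begin{equation*}
 N_{\vk}=\frac{n^2}{k^6}F(k^2t),\qquad
 F(z)=64\pi\Big|\int_0^z\!dy\,\sqrt y\,e^{iy}\Big|^2 .
\end{equation*}
Reference~\cite{MPM} defines $\tau_{gr}$ from $N_{\vk}$ divided by the depletion,
which grows as $t^{3/2}$. This ratio is proportional to $F(z)/z^{3/2}$ and peaks
at $z\sim1$. Hence $\tau_{gr}\propto k^{-2}$ holds in the exact dynamics, with
relative corrections of order $n/k^3$, but it is a two-body law. At large $k$,
information on the many-body state is carried by the later evolution,
Eq.~\eqref{eq:unit}.

For small momenta, let $f(n,t)=\langle\psi(t)\rangle/\sqrt n$, so that $|f|^2$ is
the condensate fraction. Our third result is
\begin{equation}
 N_{0^+}(t)\equiv\lim_{k\to0}N_{\vk}(t)\ge
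 n^2\Big|\frac{\partial f}{\partial n}\Big|^2 ,
 \label{eq:ward}
\end{equation}
for any $a$ and $t$. To see this, project $a_{\vk}(t)|\alpha\rangle$ on the unit
vector $a^\dagger_{-\vk}|\alpha\rangle$, which gives
\begin{equation*}
 N_{\vk}(t)\ge|\langle\alpha|a_{-\vk}(0)\,a_{\vk}(t)|\alpha\rangle|^2 .
\end{equation*}
By assumption (i), the correlator tends to
\begin{equation*}
 \langle\alpha|[a_0(0)-\alpha]\,a_0(t)|\alpha\rangle
 =\frac{\partial\langle a_0(t)\rangle}{\partial\alpha^*}.
\end{equation*}
Number conservation implies $\langle a_0(t)\rangle=\alpha f(|\alpha|^2/V,t)$, so
the derivative equals $n\,\partial_nf$, as required.

At leading order $f=1-i\int_0^t\Delta\,ds$, and the bound is an equality. At
unitarity it gives
\begin{equation}
 N_{0^+}(t)=\frac{256\pi}{9}\,n^2t^3,\qquad t\ll t_n .
 \label{eq:N0}
\end{equation}
If the gas later reaches a prethermal stage with $f\propto e^{-i\mu t}$, the bound
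grows as $|f|^2(n\,\partial_n\mu)^2t^2$. The lowest modes then cannot saturate
while that stage lasts. Equation~\eqref{eq:ward} is a form of phase
diffusion~\cite{LY} that is valid at all times, and it requires no phonons.

We finally test the phonon interpretation. Consider the Bogoliubov Hamiltonian
with an arbitrary real mean-field energy $\mu_B(t)$,
\begin{equation*}
 H_B=\sum_{\vk}\Big[(\epsilon_k+\mu_B)\,a^\dagger_{\vk}a_{\vk}
 +\frac{\mu_B}{2}(a_{\vk}a_{-\vk}+\text{h.c.})\Big].
\end{equation*}
The proposal of Ref.~\cite{MPM} corresponds to a constant $\mu_B\sim\epsilon_n$.
The density quadrature $X=a_{\vk}+a^\dagger_{-\vk}$ obeys
$\ddot X=-\epsilon_k(\epsilon_k+2\mu_B)X$, and at $k\to0$ one has
$i\dot a_{\vk}=\mu_BX$. It follows that
\begin{align*}
 S&=1-2k^2\!\int_0^t\!ds\,(t-s)\,\mu_B(s)+O(k^4),\\
 N_{0^+}&=\Big[\int_0^t\!ds\,\mu_B(s)\Big]^2 .
\end{align*}
The sum rule therefore leaves no freedom in $\mu_B$. At unitarity it requires, at
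all times,
\begin{equation}
 \mu_B(t)=\frac23\,\frac{\partial C_3(t)}{\partial n}.
 \label{eq:muS}
\end{equation}
At early times, $C_3$ equals $n^3t^2$ times a log-periodic function of
$\kappa_*^2t$, by discrete scale invariance. Equation~\eqref{eq:muS} then gives
$\mu_B=O(n^2t^2)$. Equation~\eqref{eq:N0} instead requires
\begin{equation}
 |\mu_B(t)|=8\sqrt\pi\,n\sqrt t\simeq0.68\,\epsilon_n\,(t/t_n)^{1/2}.
 \label{eq:muN}
\end{equation}
The two conditions differ by a factor of order $(t_n/t)^{3/2}$. No choice of
$\mu_B(t)$, constant or not, describes both the momentum distribution and the
density fluctuations at early times.

For an estimate of the size, the three-body model of Ref.~\cite{Colussi18} gives
$n^{-5/3}C_3=A(1+BH)(t/t_n)^2$, with $A\simeq0.55$, $B\simeq3.09$ and a
log-periodic function $0\le H\le1$. Equation~\eqref{eq:muS} then lies between
$0.14$ and $0.59$ times $\epsilon_n(t/t_n)^2$. At $t=0.3\,t_n$, this is at least
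six times smaller than Eq.~\eqref{eq:muN}.

In the NSJ approximation at unitarity there is no three-body contact, and the
pressure vanishes at all times. Its $k^{-1}$ growth law thus cannot be attributed
to sound waves.

\section{Conclusions}
\label{sec:conc}

We have derived three relations for a quenched Bose condensate that hold to all
orders in the density. At large momentum, the oscillations of $N_{\vk}(t)$ are
fixed by the pair order parameter and are damped by elastic collisions. This
supplies the damping that is missing from the pair Ansatz of Ref.~\cite{MPM}. At
small momentum, the structure factor is fixed by the contacts, and the occupations
are bounded from below by the density derivative of the condensate amplitude. At
unitarity, these relations exclude a description of the early-time dynamics in
terms of Bogoliubov phonons.

The relations express observables through $\Delta$, $C_2$, $C_3$ and $f$, which we
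have not computed beyond leading order. They do not cover $k\sim k_n$, and they do
not determine the exponent of the small-momentum growth law. Three-body losses,
which break the conservation laws used in Sec.~\ref{sec:sum}, are also outside our
treatment. Within these limits, Eqs.~\eqref{eq:main}, \eqref{eq:sumrule}
and~\eqref{eq:ward} are tests without adjustable parameters for cumulant
theories~\cite{Colussi20,Kraats} and for experiments.

\appendix

\section{Two-body solution}
\label{app:two}

To first order in $n$, Eq.~\eqref{eq:two} is closed by the renormalized definition
of the pair field,
\begin{equation*}
 \frac{\Delta}{4\pi a}=n+\int\!\frac{d^3k}{(2\pi)^3}
 \Big(x_{\vk}+\frac{\Delta}{k^2}\Big).
\end{equation*}
A Laplace transform in time, with variable $p$ and $x_{\vk}(0)=0$, gives the known
solution~\cite{Corson,Sharell}
\begin{equation}
 \tilde x_{\vk}=-\frac{\tilde\Delta}{k^2-ip},\qquad
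 \tilde\Delta=\frac{4\pi n}{p\,(a^{-1}-\sqrt{-ip})}.
 \label{eq:laplace}
\end{equation}
At the pole $p=-ik^2$ one has $\sqrt{-ip}=-ik$, and the residue is $b_k$. The
singularities of $\tilde\Delta$ give $-\Delta/k^2+O(k^{-4})$. This is
Eq.~\eqref{eq:split}. At unitarity, $\Delta=-8\sqrt\pi\,e^{i\pi/4}n\sqrt t$.

We now check the sum rule at unitarity. At first order in $n$,
\begin{equation}
 S-1=2\re x_{\vk}+\frac1n\int\!\frac{d^3q}{(2\pi)^3}\,x^*_{\vq}\,x_{\vq+\vk},
 \label{eq:S2}
\end{equation}
with $x_{\vk}=-i\int_0^tds\,\Delta(s)e^{-ik^2(t-s)}$. The $k^2$ coefficient of the
first term is
\begin{equation*}
 -2\int_0^t\!ds\,(t-s)\re\Delta(s)=\frac{32}{15}\sqrt{2\pi}\,n\,t^{5/2}.
\end{equation*}
In the second term, the Gaussian integral over $\vq$ leaves
$\Delta^*(s')\Delta(s)/n$ integrated against the kernel
\begin{equation*}
 [4\pi i(s'-s)]^{-3/2}\exp\Big[ik^2\,\frac{(t-s)(t-s')}{s'-s}\Big].
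\end{equation*}
We expand this to order $k^2$ and take twice the real part of the region $s<s'$.
The inner integral, defined by analytic continuation in the exponent, is
\begin{equation*}
 \int_0^{s'}\!ds\,\frac{\sqrt s\,(t-s)}{(s'-s)^{5/2}}
 =\frac t{s'}B\big(\tfrac32,-\tfrac32\big)-B\big(\tfrac52,-\tfrac32\big)=-\pi ,
\end{equation*}
where $B$ is the beta function. The $k^2$ coefficient is then
\begin{equation*}
 64\pi n\,\frac{\sqrt2}{(4\pi)^{3/2}}\,(-\pi)\,\frac{4t^{5/2}}{15}
 =-\frac{32}{15}\sqrt{2\pi}\,n\,t^{5/2}.
\end{equation*}
The two contributions cancel, as Eq.~\eqref{eq:SC3} requires. The $k^0$ terms
cancel by conservation of the norm.

The second term of Eq.~\eqref{eq:S2} is the Fourier transform of $n|u(r)|^2$,
where $nu(r)$ is the transform of $x_{\vk}$. At large $r$, stationary phase applied
to the ballistic wave selects $k=r/2t$ and gives $|u|^2\to16t^3/(\pi r^6)$. The
nonanalytic part of the Fourier transform of $r^{-6}$ is $\pi^2k^3/12$. This yields
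Eq.~\eqref{eq:k3}.

\section{Corrections to the large-momentum law}
\label{app:corr}

Table~\ref{tab:ops} lists the operators omitted in Sec.~\ref{sec:osc}. Each extra
unit of scaling dimension costs one power of $1/k$. By assumption (ii), operators
that are not listed are smaller still.

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & kept & omitted & relative size\\ \hline\hline
emission & $\psi\psi$ (3) & $\psi^\dagger\psi\psi\psi$ (6) & $n/k^3$\\ \hline
measurement & $d$ (2) & $\nabla d$ (3) & zero mean\\
 & & $\partial_td,\ \nabla^2d,\ \psi^\dagger T$ (4) & $k^{-2}$\\ \hline
propagation & $\rho$ (3) & $\mathbf j,\ \nabla\rho$ (4) & zero mean\\
 & & $d^\dagger d$ (4) & $C_2t/k^2$\\ \hline
\end{tabular}
\caption{Operators of the gas that couple to the fast atoms, with their scaling
dimensions in parentheses, and their effect on Eq.~\eqref{eq:main}. The current
density is $\mathbf j$.}
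\label{tab:ops}
\end{table}

\emph{Emission.} Derivatives of $\psi$ vanish on the uniform ideal condensate. The
first correction needs a third atom in the volume $k^{-3}$.

\emph{Measurement.} For a pair field of momentum $\vq$ and frequency $\omega$, the
exact two-body coefficient is $-1/(k^2-\vk\cdot\vq+q^2/2-\omega)$. It does not
depend on $a$, so there is no term $d/(ak^3)$. Its expansion generates the
derivative operators in the table. The only one of relative order $1/k$ is
$\nabla d$, whose mean vanishes by homogeneity. It contributes only through a
correlation with $\delta\rho$, which costs a further $k^{-2}$.

\emph{Density fluctuations.} The cumulant expansion of Eq.~\eqref{eq:wilson} is
\begin{equation*}
 \langle d^\dagger\mathcal U\rangle=e^{-2in\sigma_kt+K_2+\dots}\,
 (\Delta^*+K_1+\dots),
\end{equation*}
where $K_1=-i\sigma_k\int ds\,\langle d^\dagger\delta\rho\rangle$ and
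$K_2=-\frac12\sigma_k^2\int ds\,ds'\langle\mathcal T\delta\rho\,\delta\rho\rangle$,
summed over both paths. We change the time differences to distances along the
paths. By assumption (i), each such integral converges at large distance and
supplies a factor $1/k$. Therefore $K_1=O(k^{-2})$ and $K_2=O(t/k^3)$, and each
additional $\delta\rho$ costs $k^{-2}$. The short-distance singularities of these
correlators belong to the local operators $\psi^\dagger T$ and $d^\dagger d$ in the
table, and can add logarithms of $k$. Equation~\eqref{eq:prop} also omits the
diffraction term $\nabla^2h_\pm/2$. It vanishes for the plane-wave component
selected by the mean density, so it only modifies the connected terms.

\emph{Additional fast atoms.} A fast phase can also arise if three fast atoms are
emitted at $t=0$, and two of them travel together and are absorbed at the same
point. The leading case is that of a resonant pair $D$, of dimension $2$. The
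emission operator $h^\dagger D^\dagger\psi^3$ exceeds
$h^\dagger h^\dagger\psi^2$ by two units of dimension, and the absorption operator
$T^\dagger D$ exceeds $d^\dagger h$ by one. The relative size is $k^{-3}$. Atoms
produced by a hard collision in the bulk move apart from each other and from the
partner atom, so they cannot be absorbed together. They must then appear in both
bra and ket, where their phases cancel.

\emph{Long times.} At fixed $t$, the terms of second and higher order in
$n\sigma_kt$ are comparable to the error in Eq.~\eqref{eq:main}. We keep them
because they carry the highest power of $t$ at each order in $1/k$. The first
correction to the exponent comes from $d^\dagger d$. Its coefficient is known from
Ref.~\cite{Nishida}, where the self-energy of a fast boson is found to be
$n\sigma_k-w(k/\kappa_*)\,C_2/k^2+O(k^{-3})$. The function $w$ is log-periodic, with
$-13.3\le\im w\le-11.2$. At unitarity the instantaneous damping rate becomes
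\begin{equation*}
 \Gamma_k=\frac{32\pi n}{k}+\frac{2\im w}{k^2}\,C_2(t).
\end{equation*}
The second term lowers the rate by a fraction of about $0.24\,C_2/(nk)$.
Equation~\eqref{eq:gamma} is accurate as long as this fraction is small.

\section{Stress operator}
\label{app:stress}

Two commutations of $\rho_{\vk}$ with the Hamiltonian~\eqref{eq:H} give
$\ddot\rho_{\vk}=-k^2\Pi_{\vk}$, with the standard expression~\cite{IK}
\begin{multline*}
 \Pi_{\vk}=\sum_{\vp}\big[\hat\vk\cdot(\vp+\tfrac12\vk)\big]^2
 a^\dagger_{\vp}a_{\vp+\vk}\\
 -\sum_{i<j}\frac{(\hat\vk\cdot\vr_{ij})^2}{r_{ij}}\,W'(r_{ij})\,
 \frac{\sin(\vk\cdot\vr_{ij}/2)}{\vk\cdot\vr_{ij}/2}\,
 e^{-i\vk\cdot\mathbf R_{ij}} .
\end{multline*}
Here $\hat\vk=\vk/k$, and $\mathbf R_{ij}$ is the centre of mass of the pair. The
state is isotropic in the thermodynamic limit. Setting $k=0$ and averaging over
$\hat\vk$, we find
\begin{equation*}
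 3VP=\Big\langle\sum_j\vp_j^2-\sum_{i<j}r_{ij}W'(r_{ij})\Big\rangle .
\end{equation*}
Since $r_0\,\partial_{r_0}W=-2W-rW'$, this is Eq.~\eqref{eq:trace}.

\end{document}
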